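\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of well-posedness for the parabolic Anderson model in bounded domains of recurrent metric measure spaces}
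\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a bounded domain of a recurrent metric measure space, the parabolic Anderson model
$\partial_t u=\Delta u+\beta u\,\dot W_\alpha$
has a unique It\^o solution for every $\alpha\ge0$, under Dirichlet or Neumann boundary conditions, and the solution has a Feynman-Kac representation when the noise is a function in space. This theorem is due to Baudoin, Chen, Huang, Ouyang, Tindel and Wang. We reprove it, together with its moment bounds, from one inequality and one identity. The inequality splits the noise at a single frequency. The identity computes the scalar product of a solution with an exponential martingale. No Riesz kernel estimate, chaos expansion, hypercontractivity or mollification is needed. The same identity gives matching lower bounds on the moments for all $\alpha\ge0$.
\end{abstract}

\tableofcontents

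\section{Introduction}

The parabolic Anderson model is a basic example of an intermittent random field, and diffusions on fractals offer many geometries in which to study it. The two subjects meet in \cite{HY} for post critically finite fractals, and in \cite{BCHOTW} for bounded domains of general metric measure spaces. This note gives a short proof of the main theorem of \cite{BCHOTW}.

We first describe the setting, with details in Section~\ref{sec:prelim}. The space $(X,d,\mu)$ has Hausdorff dimension $d_h$ and carries a Brownian motion with walk dimension $d_w$. It is recurrent, in the sense that
\[
\theta:=d_h/d_w<1.
\]
On a bounded open set $U\subset X$, let $\Delta$ be the Dirichlet or the Neumann Laplacian. Let $\lambda_1$ be the lowest eigenvalue of $-\Delta$, so that $\lambda_1=0$ in the Neumann case. We consider
\begin{equation}\label{pam}
\partial_t u(t,x)=\Delta u(t,x)+\beta\,u(t,x)\,\dot W_\alpha(t,x),\qquad u(0,\cdot)=u_0,
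\end{equation}
where $\dot W_\alpha$ is Gaussian, white in time, with spatial covariance $(-\Delta)^{-2\alpha}$.

The growth of the moments is described by one function. Put $\gamma=\theta-2\alpha<1$ and, for $\rho\ge0$,
\begin{equation}\label{kappa}
\kappa(\rho)=
\begin{cases}
(1+\rho)^{\gamma},& 0\le\alpha<\theta/2,\\
\ln(e+\rho),&\alpha=\theta/2,\\
1,&\alpha>\theta/2.
\end{cases}
\end{equation}
The map $\rho\mapsto\rho/\kappa(\rho)$ is an increasing bijection of $[0,\infty)$. Given a constant $A>0$, which will be fixed in Section~\ref{sec:exist}, we define the continuous increasing function $\Theta_\alpha$ by
\begin{equation}\label{Theta}
\Theta_\alpha(b)=A\,b^2\,\kappa(\Theta_\alpha(b)),\qquad b\ge0.
\end{equation}
Then $\Theta_\alpha(b)\sim Ab^2$ as $b\to0$. As $b\to\infty$, the three cases of \eqref{kappa} give respectively
\[
\Theta_\alpha(b)\sim C\,b^{\frac{2d_w}{(1+2\alpha)d_w-d_h}},\qquad
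\Theta_\alpha(b)\sim C\,b^2\ln b,\qquad
\Theta_\alpha(b)=Ab^2 .
\]

\begin{thm}\label{main}
Let $U$ be any nonempty bounded open set in the Dirichlet case, and a bounded uniform domain in the Neumann case. Let $\alpha\ge0$, $\beta>0$, and let $u_0$ be a bounded Borel function on $U$.
\begin{enumerate}
\item Equation \eqref{pam} has a unique solution $u$ in the It\^o sense of Definition~\ref{def:sol}.
\item If $\alpha>\theta/2$, then for all $t>0$ and $x\in U$, almost surely,
\begin{equation}\label{FK}
u(t,x)=\E_x\Big[u_0(B_t)\exp\Big(\beta\int_0^t\dot W_\alpha(s,B_{t-s})\,ds-\frac{\beta^2}{2}\int_0^tG(B_s)\,ds\Big)1_{t<T}\Big].
\end{equation}
Here $B$ is the Brownian motion killed at its exit time $T$ from $U$ (Dirichlet case) or reflected with $T=\infty$ (Neumann case). The expectation $\E_x$ acts on $B$ only, and $G(y)$ is the spatial covariance of the noise at $(y,y)$.
\item For all real $p\ge2$, $t\ge0$ and $x\in U$,
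\begin{equation}\label{upper}
\E\big(|u(t,x)|^p\big)^{1/p}\le C\|u_0\|_\infty\exp\Big(\tfrac12\Theta_\alpha\big(\beta\sqrt{p-1}\big)\,t-\lambda_1t\Big).
\end{equation}
\end{enumerate}
The constants $A$ and $C$ do not depend on $\beta$, $p$ or $u_0$.
\end{thm}

This contains Theorem~1.1 of \cite{BCHOTW} and its precise forms, namely Theorems~3.10, 3.11, 4.5 and Remark~3.8 of the arXiv version. It is slightly stronger in two ways. The Dirichlet domain need not be inner uniform, and the rate $b^2(\ln b)^2$ at $\alpha=\theta/2$ is lowered to $b^2\ln b$.

A further page of argument shows that \eqref{upper} has the right order in every regime.

\begin{thm}\label{lower}
Assume in addition that $U$ is connected, and that $u_0\ge0$ is not zero almost everywhere. Then $u\ge0$, and for all $p>1$ and $x\in U$,
\[
\liminf_{t\to\infty}\frac{\ln\E(u(t,x)^p)}{t}\ge c\,p\,\Theta_\alpha\big(\beta\sqrt{p-1}\big)-p\lambda_1,
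\]
where $c>0$ does not depend on $\beta$, $p$, $x$ or $u_0$.
\end{thm}

\noindent
Theorem~\ref{lower} implies the lower bounds on Lyapounov exponents in Sections~3 and~4 of \cite{BCHOTW}. It closes the logarithmic gap left there at $\alpha=\theta/2$, and it covers all $p$ when $\alpha=0$.

Let us compare with the existing proofs. In \cite{BCHOTW} the Riesz kernel of the noise is constructed and estimated for each boundary condition. In the Neumann case it must also be bounded from below, so that a constant shift makes it positive. The solution is then expanded in Wiener chaos, and hypercontractivity gives the $L^p$ bounds. Formula \eqref{FK} is referred to a mollification argument from \cite{HHNT}. The chaos expansion is also the method of the monograph \cite[Chapter~6]{Tindel}, and of \cite{BCCK} on unbounded spaces. The general existence theorem of \cite{FSY} allows Lipschitz nonlinearities. It asks for continuous initial data, H\"older estimates on the heat kernel, and a bound on the covariance norm of that kernel.

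Our proof of Theorem~\ref{main} treats both boundary conditions and all $\alpha$ at once. The only heat kernel estimate it uses is $p_t\le Ct^{-\theta}$. It has two ingredients.

\smallskip\noindent
\textbf{(a)} \emph{An inequality.} The high frequencies of the noise are dominated by a small multiple of white noise, and the low frequencies have a bounded covariance (Lemma~\ref{lem:split}). This replaces all the work on Riesz kernels. The Picard series then converges geometrically, which gives existence and \eqref{upper}.

\smallskip\noindent
\textbf{(b)} \emph{An identity.} Tested against an exponential martingale, any solution becomes the solution of a heat equation with a bounded deterministic potential (Lemma~\ref{lem:dual}). Uniqueness and \eqref{FK} follow in a few lines, and H\"older's inequality leads to Theorem~\ref{lower}.

\smallskip
The individual tools are known, and our contribution is the reduction to them. The frequency splitting is modeled on Nash's proof of his inequality \cite{Nash}. The Picard scheme is that of Walsh and Dalang \cite{Walsh,Dalang}, run in the weighted norm of Foondun and Khoshnevisan \cite{FK} with a moment inequality of Zakai \cite{Zakai}. Testing against exponentials is the $S$-transform of white noise analysis, whose use for linear stochastic PDEs is developed in \cite{LR}. Its combination with H\"older's inequality to bound moments from below appears in \cite[Proposition~3.20]{CDOT}, and on unbounded metric measure spaces in \cite{BCCK}. Approximation of the solution by conditioning on finitely many modes is used in Euclidean space in \cite{QRV}.

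Section~\ref{sec:prelim} recalls the setting and proves the inequality. Section~\ref{sec:pam} proves Theorem~\ref{main} and then Theorem~\ref{lower}. Constants $c,C>0$ depend only on the space, the domain and the covariance of the noise. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_{L^q}$, $\la\cdot,\cdot\ra$ for norms and the scalar product on $(U,\mu)$.

\section{Preliminaries}\label{sec:prelim}

This section is deterministic. We state the facts on heat kernels that we import, and then estimate the Sobolev norm attached to the noise.

\subsection{Heat semigroups with Dirichlet and Neumann boundary conditions}

The standing hypothesis is the one of \cite{BCHOTW}.

\begin{assump}\label{hyp}
The space $(X,d)$ is locally compact, complete and geodesic, and $\mu(B(x,r))\simeq r^{d_h}$ for $r<\mathrm{diam}(X)$. It carries a regular, strongly local, conservative Dirichlet form whose heat kernel is continuous and satisfies, for $t<\mathrm{diam}(X)^{d_w}$, the two-sided bounds
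\[
p^X_t(x,y)\simeq t^{-d_h/d_w}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{\frac1{d_w-1}}\Big),
\]
with different constants on the two sides. Moreover $d_w\ge2$ and $d_h<d_w$.
\end{assump}

In the Dirichlet case, $\cE$ denotes the part of the form on $U$, and we set $E=U$. In the Neumann case, $\cE(f,f)$ is the mass of $U$ under the energy measure of $f$, and we set $E=\overline U$. In that case $U$ is uniform: any $x,y\in U$ are joined in $U$ by a curve of length at most $Cd(x,y)$, whose points $z$ satisfy $d(z,\partial U)\ge c\min\{d(x,z),d(z,y)\}$. Such a domain has $\mu(\partial U)=0$. In both cases $\Delta$ is the generator of $\cE$, and $P_t=e^{t\Delta}$.

\begin{thm}[\cite{KM,Murugan}]\label{hk}
The form $\cE$ is a regular Dirichlet form on $L^2(E,\mu)$. Its diffusion $B$ has, from every starting point, a symmetric transition density $p_t(x,y)$ which is continuous on $(0,\infty)\times E\times E$ and satisfies
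\begin{equation}\label{diag}
p_t(x,y)\le Ct^{-\theta},\qquad 0<t\le1.
\end{equation}
The density is strictly positive if $U$ is connected.
\end{thm}

\noindent
For the Dirichlet case see \cite[Section~2]{KM}, where \eqref{diag} is just $p\le p^X$. For the Neumann case, \cite[Theorem~2.8]{Murugan} shows that the sub-Gaussian bounds pass from $X$ to $\overline U$. The paper \cite{BCHOTW} imports the same facts, along with finer boundary estimates that we do not need.

Since $\mu(U)<\infty$, the operator $P_t$ is Hilbert-Schmidt. So $-\Delta$ has eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots\to\infty$ and an orthonormal basis of eigenfunctions $\Phi_j=e^{\lambda_j}P_1\Phi_j$, which are bounded and continuous on $E$. Parseval's identity reads
\begin{equation}\label{parseval}
\|p_t(x,\cdot)\|_{L^2}^2=p_{2t}(x,x)=\sum_{j}e^{-2\lambda_jt}\Phi_j(x)^2 .
\end{equation}
In particular $e^{\lambda_1t}p_t(x,x)$ is nonincreasing in $t$. Hence, for all $t>0$,
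\begin{equation}\label{decay}
\|p_t(x,\cdot)\|_{L^2}^2\le Ce^{-2\lambda_1t}(1+t^{-\theta}),\qquad
\|p_t(x,\cdot)\|_{L^1}\le Ce^{-\lambda_1t}.
\end{equation}
The second bound follows from $P_t1\le1$ when $t\le1$, and from the first bound and Cauchy-Schwarz when $t\ge1$.

\subsection{Fractional Laplacian and frequency splitting}

Set $q_j=\lambda_j^{-\alpha}$ when $\lambda_j>0$. When $\lambda_j=0$, let $q_j$ be any positive constant, equal to $1$ if $\alpha=0$. Define
\[
e_j=q_j\Phi_j,\qquad \|f\|_{\cW}^2=\sum_j\la f,e_j\ra^2,
\]
and let $\cW$ be the completion of $L^2(U,\mu)$ for this norm. This is the Sobolev space of \cite{BCHOTW}. Indeed $\|f\|_\cW=\|(-\Delta)^{-\alpha}f\|_{L^2}$ in the Dirichlet case. In the Neumann case with $\alpha>0$, a constant $C_U>0$ is added there to the covariance, which corresponds to $q_1^2=C_U\,\mu(U)$. All we shall use is that
\begin{equation}\label{weights}
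c(1+\lambda_j)^{-\alpha}\le q_j\le C(1+\lambda_j)^{-\alpha}.
\end{equation}
In particular $\|f\|_\cW\le C\|f\|_{L^2}$. The next lemma refines this bound.

\begin{lem}\label{lem:split}
For all $\rho\ge0$ and $x\in E$ we have $\sum_{\lambda_j\le\rho}e_j(x)^2\le C\kappa(\rho)$. Moreover, for $f\in L^2(U,\mu)$,
\begin{equation}\label{split}
\|f\|_\cW^2\le C(1+\rho)^{-2\alpha}\|f\|_{L^2}^2+C\kappa(\rho)\|f\|_{L^1}^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{weights}, \eqref{parseval} and \eqref{diag}, for every integer $k\ge0$,
\[
\sum_{2^k\le1+\lambda_j<2^{k+1}}e_j(x)^2\le C2^{-2\alpha k}\,p_{2^{-k}}(x,x)\le C2^{\gamma k}.
\]
Summing over $2^k\le1+\rho$ gives the first claim. In $\|f\|^2_\cW$, the terms with $\lambda_j>\rho$ add up to at most $C(1+\rho)^{-2\alpha}\|f\|_{L^2}^2$. For the other terms, use $\la f,e_j\ra^2\le\|f\|_{L^1}\la|f|,e_j^2\ra$ and the first claim.
\end{proof}

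When $\alpha>\theta/2$, the lemma shows that $G(y)=\sum_je_j(y)^2$ is bounded. This is the diagonal of the covariance kernel $\sum_je_j(y)e_j(z)$.

\section{Parabolic Anderson model in bounded domains}\label{sec:pam}

We define the noise and the notion of solution, and then prove the two theorems. The boundary condition plays no further role until Step~2 of the last proof.

\subsection{Fractional noise}

The noise $W_\alpha$ is the isonormal Gaussian process on $L^2(\R_+;\cW)$, equipped with its completed filtration. The functions $\Phi_j/q_j$ form an orthonormal basis of $\cW$. Hence the processes $w_j(t)=W_\alpha(1_{[0,t]}\otimes\Phi_j/q_j)$ are independent standard Brownian motions, and they generate the same filtration. Formally, $\dot W_\alpha(t,x)=\sum_je_j(x)\dot w_j(t)$.

We call a predictable field $\varphi$ \emph{admissible} if
\begin{equation}\label{adm}
\E\int_0^\infty\la|\varphi(s,\cdot)|,|\Phi_j|\ra^2ds<\infty\ \text{ for each } j,
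\qquad\text{and}\qquad
\E\int_0^\infty\|\varphi(s,\cdot)\|_\cW^2\,ds<\infty .
\end{equation}
Its It\^o integral is
\[
\int_0^\infty\!\!\int_U\varphi(s,y)\,W_\alpha(ds,dy)=\sum_j\int_0^\infty\la\varphi(s,\cdot),e_j\ra\,dw_j(s).
\]

\begin{remark}
Admissible fields include the integrands of \cite{Walsh}, for which $|\varphi|$ is required to have finite covariance norm. Indeed $|\Phi_j|\le e^{\lambda_j}P_1|\Phi_j|$, so that $\la g,|\Phi_j|\ra\le e^{\lambda_j}\|P_1g\|_{L^2}\le Ce^{\lambda_j}\|g\|_\cW$ for bounded $g\ge0$. Monotone convergence extends this to $g=|\varphi(s,\cdot)|$.
\end{remark}

For a field $v$ we write
\[
Iv(t,x)=\int_0^t\!\!\int_Up_{t-s}(x,y)\,v(s,y)\,W_\alpha(ds,dy).
\]
An adapted field which is continuous in $L^2(\Omega)$ has a predictable version, and we always use such versions. The notion of solution is that of \cite[Definition~3.6]{BCHOTW}. It does not ask for any moment bound uniform in $x$.

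\begin{defn}\label{def:sol}
An adapted, jointly measurable field $u$ on $\R_+\times U$ solves \eqref{pam} if the integrand of $Iu(t,x)$ is admissible for each $(t,x)$, the field $Iu$ is continuous in $L^2(\Omega)$, and for each $(t,x)$, almost surely,
\[
u(t,x)=P_tu_0(x)+\beta\,Iu(t,x).
\]
\end{defn}

\subsection{Existence and \texorpdfstring{$L^p$}{Lp} upper bounds}\label{sec:exist}

We use the following inequality from \cite{Zakai}. If $p\ge2$ and $M_t=\sum_j\int_0^t\sigma_j\,dw_j$, then
\begin{equation}\label{zakai}
\|M_t\|_p^2\le(p-1)\int_0^t\big\||\sigma(s)|_{\ell^2}\big\|_p^2\,ds .
\end{equation}
To check it, stop $M$ so that it is bounded and set $y(t)=\E|M_t|^p$. It\^o's formula and H\"older's inequality give $y'\le\frac{p(p-1)}2\,y^{1-2/p}\,\||\sigma|_{\ell^2}\|_p^2$. Integrate the resulting bound on the derivative of $(\varepsilon+y)^{2/p}$, let $\varepsilon\to0$, and remove the stopping by Fatou's lemma.

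\begin{prop}\label{prop:contr}
For $p\ge2$ and $\rho>0$, set $\cN(v)=\sup_{t,x}e^{(\lambda_1-\rho/2)t}\|v(t,x)\|_p$. If $v$ is predictable and $\cN(v)<\infty$, then $Iv$ is well defined and continuous in $L^2(\Omega)$, and
\begin{equation}\label{contr}
\cN(Iv)^2\le C_0\,(p-1)\,\frac{\kappa(\rho)}{\rho}\,\cN(v)^2,
\end{equation}
where $C_0$ does not depend on $p$ or $\rho$.
\end{prop}

\begin{proof}
\noindent{\it Step 1: Continuity.}
Let $k_{t,x}(s,y)=1_{s<t}\,p_{t-s}(x,y)$. The scalar product of $k_{t,x}$ and $k_{t',x'}$ in $L^2(ds\,d\mu)$ equals
\[
\frac12\int_{|t-t'|}^{t+t'}p_r(x,x')\,dr .
\]
Since $p_r\le C(1+r^{-\theta})$ and $\theta<1$, this is finite and continuous in $(t,x,t',x')$. So $(t,x)\mapsto k_{t,x}$ is a continuous map into $L^2(ds\,d\mu)$. Recall that $\|\cdot\|_\cW\le C\|\cdot\|_{L^2}$. It follows that $k_{t,x}v$ is admissible, and that
\[
\|Iv(t,x)-Iv(t',x')\|_2\le C\sup_{s\le t\vee t',\,y\in U}\|v(s,y)\|_2\;\|k_{t,x}-k_{t',x'}\|_{L^2(ds\,d\mu)} .
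\]

\noindent{\it Step 2: The estimate.}
Put $r=t-s$ and apply \eqref{split} to $f=p_r(x,\cdot)v(s,\cdot)$. Minkowski's integral inequality, in $L^{p/2}(\Omega)$ for the first term and in $L^p(\Omega)$ for the second, gives
\[
\big\|\,\|f\|_\cW\big\|_p^2\le C\sup_y\|v(s,y)\|_p^2\,\Big[(1+\rho)^{-2\alpha}\|p_r(x,\cdot)\|_{L^2}^2+\kappa(\rho)\|p_r(x,\cdot)\|_{L^1}^2\Big].
\]
Insert this in \eqref{zakai} and use \eqref{decay}. We obtain
\[
e^{(2\lambda_1-\rho)t}\|Iv(t,x)\|_p^2\le C(p-1)\,\cN(v)^2\int_0^\infty e^{-\rho r}\Big[(1+\rho)^{-2\alpha}(1+r^{-\theta})+\kappa(\rho)\Big]dr .
\]
The integral equals $\rho^{-1}\big[(1+\rho)^{-2\alpha}(1+\Gamma(1-\theta)\rho^\theta)+\kappa(\rho)\big]$. This is at most $C\kappa(\rho)/\rho$, because $(1+\rho)^\gamma\le\kappa(\rho)$.
\end{proof}

\begin{proof}[Proof of existence and of \eqref{upper}]
Take $A=4C_0$ in \eqref{Theta}, and $\rho=\Theta_\alpha(\beta\sqrt{p-1})$. Then \eqref{contr} becomes $\cN(\beta Iv)\le\frac12\cN(v)$. Let $v_0(t,x)=P_tu_0(x)$ and $v_{k+1}=\beta Iv_k$. These fields do not depend on $p$, and $\cN(v_0)\le C\|u_0\|_\infty$ by \eqref{decay}. Hence, at each $(t,x)$, the series $u=\sum_{k\ge0}v_k$ converges absolutely, almost surely and in $L^p(\Omega)$. We set $u=0$ where it diverges, so that $u$ is predictable. It satisfies $\cN(u)\le2C\|u_0\|_\infty$, which is \eqref{upper}. By Proposition~\ref{prop:contr}, $Iu$ is continuous in $L^2(\Omega)$ and $\beta Iu=\sum_{k\ge0}\beta Iv_k=u-v_0$.
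\end{proof}

\subsection{Uniqueness and Feynman-Kac representation}

For $h\in L^2(\R_+;\ell^2)$ let
\[
Z^h=\exp\Big(\sum_j\int_0^\infty h_j\,dw_j-\frac12\|h\|^2\Big),
\qquad\text{so that}\qquad
\E(Z^hZ^{h'})=e^{\la h,h'\ra}.
\]
Let $\cG_n=\sigma(w_1,\dots,w_n)$. Let $\cT_n$ be the set of those $h$ whose first $n$ components are compactly supported step functions and whose other components vanish. Put $\cG_\infty=\sigma(W_\alpha)$ and $\cT_\infty=\bigcup_n\cT_n$. For each $n\le\infty$, the variables $Z^h$ with $h\in\cT_n$ span a dense subspace of $L^2(\cG_n)$; see \cite[Lemma~1.1.2]{Nualart}.

\begin{lem}\label{lem:dual}
Let $u$ be any solution of \eqref{pam}, let $h\in\cT_\infty$, and set $V_s(y)=\beta\sum_jh_j(s)e_j(y)$. Then for all $t\ge0$ and $x\in U$,
\begin{equation}\label{dual}
\E\big(u(t,x)Z^h\big)=\E_x\Big[u_0(B_t)\exp\Big(\int_0^tV_{t-r}(B_r)\,dr\Big)1_{t<T}\Big].
\end{equation}
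\end{lem}

\begin{proof}
The potential $V$ is bounded. We show that both sides solve
\begin{equation}\label{duhamel}
m_t(x)=P_tu_0(x)+\int_0^tP_{t-s}(V_sm_s)(x)\,ds,
\end{equation}
with an absolutely convergent integral, and that there is only one such solution.

\noindent{\it Step 1: The left side.}
The martingale $Z_s$ with terminal value $Z^h$ satisfies $dZ_s=Z_s\sum_jh_j\,dw_j$ and $Z_0=1$. Since $u$ is adapted, the left side of \eqref{dual} is $m_t(x)=\E(u(t,x)Z_t)$. By It\^o's isometry,
\[
\beta\,\E\big(Iu(t,x)Z_t\big)=\E\int_0^t\!\!\int_Up_{t-s}(x,y)\,V_s(y)\,u(s,y)\,Z_s\,d\mu(y)\,ds .
\]
This triple integral converges absolutely, by Cauchy-Schwarz and the first condition in \eqref{adm}. Fubini's theorem gives \eqref{duhamel}.

\noindent{\it Step 2: The right side.}
This side is bounded on bounded time intervals. To get \eqref{duhamel}, write
\[
e^{\int_0^tV_{t-r}(B_r)dr}=1+\int_0^tV_s(B_{t-s})\,e^{\int_0^sV_{s-r}(B_{t-s+r})dr}\,ds
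\]
and apply the Markov property at time $t-s$.

\noindent{\it Step 3: Comparison.}
Let $\delta$ be the difference of the two sides, so that $|\delta_s|\le\int_0^sP_{s-r}|V_r\delta_r|\,dr$. Fix $(t,x)$. The function $g(s)=P_{t-s}|V_s\delta_s|(x)$ is integrable on $(0,t)$, and the semigroup property gives $g(s)\le\|V\|_\infty\int_0^sg(r)\,dr$. By Gronwall's lemma $g=0$, and hence $\delta_t(x)=0$.
\end{proof}

\begin{proof}[Proof of uniqueness and of \eqref{FK}]
The right side of \eqref{dual} does not involve $u$, and the $Z^h$ span a dense subspace of $L^2(\cG_\infty)$. This proves uniqueness.

Now fix $(t,x)$ and $n<\infty$. If $\alpha>\theta/2$, we also allow $n=\infty$. To a path $B$ with $t<T$, associate
\[
h^B_j(s)=\beta\,e_j(B_{t-s})\,1_{s<t}\,1_{j\le n}.
\]
By Lemma~\ref{lem:split}, $\|h^B\|$ is bounded uniformly in $B$. So
\[
Y_n=\E_x\big[u_0(B_t)\,Z^{h^B}1_{t<T}\big]
\]
is well defined as a Bochner integral in $L^2(\cG_n)$. For $h\in\cT_n$ we have
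\[
\E\big(Z^{h^B}Z^h\big)=e^{\la h^B,h\ra}=\exp\Big(\int_0^tV_s(B_{t-s})\,ds\Big).
\]
Thus $\E(Y_nZ^h)$ equals the right side of \eqref{dual}, and by density
\begin{equation}\label{cond}
Y_n=\E\big(u(t,x)\,\big|\,\cG_n\big).
\end{equation}
For $n=\infty$ this is \eqref{FK}. Indeed, the Wiener integral there is $\sum_j\int_0^te_j(B_{t-s})\,dw_j(s)$, and $\|h^B\|^2=\beta^2\int_0^tG(B_s)\,ds$. The proof of Theorem~\ref{main} is complete.
\end{proof}

\begin{remark}\label{rem:pos}
For every $\alpha\ge0$, formula \eqref{cond} and the martingale convergence theorem give $u(t,x)=\lim_nY_n$ almost surely. In particular $u\ge0$ whenever $u_0\ge0$.
\end{remark}

\subsection{Lower bounds for the moments of the solution}

This subsection is not needed for Theorem~\ref{main}. We set $b=\beta\sqrt{p-1}$ and $L=\liminf_{t\to\infty}t^{-1}\ln\|u(t,x)\|_p$. In view of Remark~\ref{rem:pos}, it remains to show that $L\ge c\,\Theta_\alpha(b)-\lambda_1$.

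\begin{proof}[Proof of Theorem~\ref{lower}]
\noindent{\it Step 1: A variational bound.}
We claim that for every $f$ in the domain of $\cE$ with $\|f\|_{L^2}=1$,
\begin{equation}\label{var}
L\ge\frac{b^2}{2}\,\|f^2\|_\cW^2-\cE(f,f).
\end{equation}
Suppose first that $f\ge0$ and $f\in C_c(E)$. Take $a\in\R^n$ and $h=a1_{[0,t]}$, and put $V=\beta\sum_{j\le n}a_je_j$. The right side of \eqref{dual} is then $P_t^Vu_0(x)$, where $P_t^V=e^{t(\Delta+V)}$. Since $\|Z^h\|_{p/(p-1)}=e^{t|a|^2/(2(p-1))}$, H\"older's inequality gives
\[
\|u(t,x)\|_p\ge e^{-t|a|^2/(2(p-1))}\,P_t^Vu_0(x).
\]
The kernel $p_1$ is continuous and positive, and $P_1^V\ge e^{-\|V\|_\infty}P_1$. So there is $\eta>0$, independent of $t$, such that $P_1^Vu_0\ge\eta f$ and $P_1^V\phi(x)\ge\eta\la f,\phi\ra$ for all $\phi\ge0$. By Jensen's inequality for the spectral measure of $f$,
\[
P_{t+2}^Vu_0(x)\ge\eta^2\la f,P_t^Vf\ra\ge\eta^2\exp\big(t\la V,f^2\ra-t\,\cE(f,f)\big).
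\]
The choice $a_j=(p-1)\beta\la f^2,e_j\ra$ now yields
\[
L\ge\frac{b^2}2\sum_{j\le n}\la f^2,e_j\ra^2-\cE(f,f).
\]
The right side is continuous in the form norm, and does not decrease when $f$ is replaced by $|f|$. By regularity of $\cE$ the bound extends to all normalized $f$. Letting $n\to\infty$ proves \eqref{var}.

With $f=\Phi_1$ we get $L\ge cb^2-\lambda_1$. This proves the theorem when $\gamma<0$, and when $b$ stays in a bounded interval. From now on $\gamma\ge0$ and $b$ is large.

\noindent{\it Step 2: A test function.}
Fix $x_0\in U$. There are $\delta,s_0\in(0,1)$ such that the balls $D_s=B(x_0,\delta s^{1/d_w})$ with $s\le s_0$ lie in $U$, and
\begin{equation}\label{near}
p_s(y,z)\ge cs^{-\theta},\qquad y,z\in D_s,\quad s\le s_0 .
\end{equation}
In the Neumann case this is part of \cite[Theorem~2.8]{Murugan}. In the Dirichlet case, the strong Markov property gives $p^X_s(y,z)-p_s(y,z)=\E_y[p^X_{s-T}(B_T,z)1_{T<s}]$. This is bounded for $z$ near $x_0$ because $B_T\notin U$, so \eqref{near} follows from Assumption~\ref{hyp}.

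For $\tau\le s_0/2$, let $f=p_\tau(x_0,\cdot)/p_{2\tau}(x_0,x_0)^{1/2}$, so that $\|f\|_{L^2}=1$. Since $\lambda e^{-\lambda\tau}\le1/\tau$, relations \eqref{parseval}, \eqref{diag} and \eqref{near} give
\[
\cE(f,f)\le\frac{p_\tau(x_0,x_0)}{\tau\,p_{2\tau}(x_0,x_0)}\le\frac C\tau,
\qquad
\int_{D_\tau}f^2d\mu\ge c\,\tau^{-\theta}\mu(D_\tau)\ge c .
\]
Using \eqref{near} once more, we get $\la f^2,P_sf^2\ra\ge cs^{-\theta}$ for $\tau\le s\le s_0$. By \eqref{weights},
\[
q_j^2\ge c\,\tau^{2\alpha}e^{-\lambda_j\tau}\quad\text{if }\gamma>0,
\qquad
q_j^2\ge c\int_\tau^{s_0}s^{\theta-1}e^{-\lambda_js}\,ds\quad\text{if }\gamma=0 .
\]
Multiply by $\la f^2,\Phi_j\ra^2$ and sum over $j$. In both cases we find $\|f^2\|_\cW^2\ge c\,\kappa(1/\tau)$.

\noindent{\it Step 3: Conclusion.}
By \eqref{var} and Step~2, we have $L\ge c_1b^2\kappa(\rho)-c_2\rho$ for all $\rho\ge2/s_0$. Write $\Theta=\Theta_\alpha(b)$ and take $\rho=\varepsilon\Theta$, with $\varepsilon>0$ fixed. By \eqref{Theta}, as $b\to\infty$,
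\[
\frac L\Theta\ge\frac{c_1}{A}\,\frac{\kappa(\varepsilon\Theta)}{\kappa(\Theta)}-c_2\varepsilon\;\longrightarrow\;\frac{c_1}{A}\,\varepsilon^\gamma-c_2\varepsilon .
\]
Since $\gamma<1$, the limit is positive for small $\varepsilon$. Hence $L\ge c\,\Theta_\alpha(b)$ for all large $b$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCCK}
F.~Baudoin, H.~Chen, L.~Chen, and S.~Kj{\ae}rsgaard.
Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates.
arXiv:2610.20421, 2026.

\bibitem{BCHOTW}
F.~Baudoin, L.~Chen, C.-H.~Huang, C.~Ouyang, S.~Tindel, and J.~Wang.
Parabolic Anderson model in bounded domains of recurrent metric measure spaces.
arXiv:2401.01797, 2024.

\bibitem{CDOT}
X.~Chen, A.~Deya, C.~Ouyang, and S.~Tindel.
Moment estimates for some renormalized parabolic Anderson models.
\emph{Ann. Probab.}, 49, 2021.

\bibitem{Dalang}
R.~C.~Dalang.
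Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s.
\emph{Electron. J. Probab.}, 4:1--29, 1999.

\bibitem{FSY}
L.~W.-T.~Fan, Z.~Sun, and J.~Yang.
Comparison principles for stochastic reaction-diffusion equations on metric measure spaces.
arXiv:2610.07790, 2026.

\bibitem{FK}
M.~Foondun and D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
\emph{Electron. J. Probab.}, 14:548--568, 2009.

\bibitem{HY}
B.~Hambly and W.~Yang.
Continuous random field solutions to parabolic SPDEs on p.c.f. fractals.
arXiv:1709.00916.

\bibitem{HHNT}
Y.~Hu, J.~Huang, D.~Nualart, and S.~Tindel.
Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency.
\emph{Electron. J. Probab.}, 20, no.~55, 2015.

\bibitem{KM}
N.~Kajino and M.~Murugan.
Heat kernel estimates for boundary traces of reflected diffusions on uniform domains.
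arXiv:2312.08546.

\bibitem{LR}
S.~V.~Lototsky and B.~L.~Rozovskii.
Wiener chaos solutions of linear stochastic evolution equations.
\emph{Ann. Probab.}, 34:638--662, 2006.

\bibitem{Murugan}
M.~Murugan.
Heat kernel for reflected diffusion and extension property on uniform domains.
\emph{Probab. Theory Related Fields}, 190, 2024. arXiv:2304.03908.

\bibitem{Nash}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Nualart}
D.~Nualart.
\emph{The Malliavin calculus and related topics}.
Springer, second edition, 2006.

\bibitem{QRV}
J.~Quastel, A.~Ram\'{\i}rez, and B.~Vir\'ag.
KPZ fluctuations in the planar stochastic heat equation.
arXiv:2210.13607.

\bibitem{Tindel}
S.~Tindel.
\emph{Singular parabolic Anderson models: from flat space to geometric contexts}.
arXiv:2611.11431, 2026.

\bibitem{Walsh}
J.~B.~Walsh.
An introduction to stochastic partial differential equations.
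In \emph{Lecture Notes in Math.} 1180, pages 265--439. Springer, 1986.

\bibitem{Zakai}
M.~Zakai.
Some moment inequalities for stochastic integrals and for solutions of stochastic differential equations.
\emph{Israel J. Math.}, 5:170--176, 1967.

\end{thebibliography}

\end{document}
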